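\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{Long-time behaviour and sharp rate of arrest for viscoplastic gravity currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the lubrication model for a Bingham or Herschel--Bulkley fluid of flow index $0<n\le1$ that slumps under gravity on a horizontal plane. The equation degenerates wherever the basal stress is below the yield stress, and it has an infinite-dimensional set of steady states. Matson and Hogg predicted by asymptotic arguments that a dam-break flow never comes to rest and approaches its final state at rate $t^{-n}$. We prove this law, with its exact constant, for planar and axisymmetric dam breaks. Moreover, the upper bound turns out to be universal. In every dimension and for every bounded, compactly supported initial height, the squared height converges uniformly, and the wetted region converges in the Hausdorff distance, at rate $t^{-n}$. The constant depends on the initial state only through its maximal height.
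\end{abstract}

\maketitle

\section{Introduction}

\subsection{Aim of the paper}
A heap of mud, lava or fresh concrete spreads only as long as gravity can overcome its yield stress. This paper is about how fast such a flow comes to rest.

Let $h=h(t,x)\ge0$ be the height of a shallow layer on a horizontal no-slip bottom. If inertia and surface tension are neglected, lubrication theory \cite{LM,BCS} gives, in dimensionless variables,
\begin{equation}\label{eq:PDE}
\begin{cases}
h_t=\Div\Bigl(h^2\phi\bigl(h|\nabla h|\bigr)\dfrac{\nabla h}{|\nabla h|}\Bigr),& t>0,\ x\in\R^d,\\[1ex]
h(0,x)=h_0(x),& x\in\R^d,
\end{cases}
\qquad\quad
\phi(\tau)=\int_0^1 s\,(s\tau-1)_+^{1/n}\,ds .
\end{equation}
Here $n$ is the flow index, and the physical dimensions are $d=1,2$. The flux vanishes wherever $h|\nabla h|\le1$. Thus every compactly supported $h\ge0$ for which $h^2/2$ is $1$-Lipschitz is stationary. We call such a function an \textbf{arrested state}. The linearisation of \eqref{eq:PDE} about an arrested state is $h_t=0$, so it gives no information on the rate of convergence.

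\subsection{Main results of the paper -- Rate of arrest}
We denote the wetted region by $\Omega(t)=\{h(t,\cdot)>0\}$ and the Hausdorff distance by $d_{\mathcal H}$. For a radial solution, $X(t)$ is the radius of the smallest ball centred at the origin that contains the support of $h(t,\cdot)$. For $d=1$, radial means even.

\begin{theorem*}
Let $d\ge1$ and $0<n\le1$. Let $h_0\not\equiv0$ be compactly supported with $0\le h_0\le H$. Then \eqref{eq:PDE} has a unique weak solution $h$, and $h$ converges to an arrested state $h_\infty$ as $t\to\infty$.
\begin{itemize}
\item[(i)] (Universal rate) There is a constant $C=C(d,n)$ such that
\[
\|h^2(t)-h_\infty^2\|_{L_\infty(\R^d)}+d_{\mathcal H}\bigl(\Omega(t),\{h_\infty>0\}\bigr)\le C H^{2+n}\,t^{-n},\qquad t>0 .
\]
\item[(ii)] (No arrest in finite time) Let $h_0$ be radial and $X_\infty=\lim_{t\to\infty}X(t)$. Then either the front never moves, or there is $c>0$ such that $X_\infty-X(t)\ge c\,t^{-n}$ for all $t\ge1$.
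\item[(iii)] (Exact law for the dam break) If $h_0=H\mathbf 1_{B_R}$, then $h_\infty(x)=\min\{H,\sqrt{2(X_\infty-|x|)_+}\}$, where $X_\infty$ is determined by conservation of volume, and
\[
X(t)=X_\infty-\kappa\,t^{-n}+o(t^{-n}),\qquad t\to\infty .
\]
The constant $\kappa>0$ is given by the boundary-value problem of Lemma \ref{lem:ODE}, with $X=X_\infty$ and $Y=(X_\infty-H^2/2)_+$.
\end{itemize}
\end{theorem*}

The law $t^{-n}$, and the idea of describing the approach to rest by a perturbation in separated variables, are due to Matson and Hogg \cite{MH}. They obtained it for planar dam breaks by formal asymptotics and supported it numerically. See also \cite{BCPRS} for dam breaks and experiments, \cite{HM} for slopes, and \cite{vib} for a recent asymptotic analysis of slumps on a vibrating plate. These arguments expand about an explicit one-dimensional profile. To our knowledge, the law has not been proved before, and no rate was available for data without symmetry, whose final state is not explicit. For the regularity theory of related equations that degenerate on a ball of gradients we refer to \cite{BDGP}.

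The proof of (i) measures the distance of $u=h^2/2$ from the $1$-Lipschitz functions by
\[
\Ecal(t)=\sup_{x,y}\bigl(u(t,x)-u(t,y)-|x-y|\bigr),
\]
and establishes a time-discrete form of the inequality $\Ecal'\le-c\,\Ecal^{1+1/n}$. We use a two-point maximum principle, a technique developed in \cite{IL,AC,AX}. The difficulty here is that the diffusivity along level sets depends on the height and vanishes at the front. The curvature terms at the two points therefore do not cancel. We absorb them with a barrier that depends on the ratio of the two heights.

We do not prove a lower bound for non-radial data in dimension $d\ge2$. Nor do we treat $n>1$, where the H\"older estimate that we use belongs to a different regime, cf.\ \cite{CHSSY}.

\subsection{Yield-stress fluids}
In simple shear, a \textbf{Herschel--Bulkley fluid} with unit yield stress and consistency responds to a stress $\varsigma\ge0$ with the shear rate $(\varsigma-1)_+^{1/n}$. The case $n=1$ is the \textbf{Bingham fluid}, and $n<1$ describes a material that is shear-thinning once it has yielded. In a shallow layer the stress at height $z$ is $(h-z)|\nabla h|$. The volume flux therefore has modulus
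\[
\int_0^h(h-z)\bigl((h-z)|\nabla h|-1\bigr)_+^{1/n}\,dz=h^2\phi\bigl(h|\nabla h|\bigr),
\]
and conservation of volume gives \eqref{eq:PDE}.

\subsection{Outline of the paper}
Section \ref{sec:frame} collects properties of the flux and the notion of solution. Section \ref{sec:ex} proves existence, uniqueness and a comparison principle. Section \ref{sec:ineq} contains the decay inequality for $\Ecal$, from which we deduce (i) in Section \ref{sec:rate}. Statements (ii) and (iii) are proved in Section \ref{sec:radial}. A compactness argument is deferred to the appendix.

\section{Functional Framework}\label{sec:frame}

Throughout the paper we write
\[
p=1+\tfrac1n\ge2,\qquad u=\tfrac12h^2,\qquad A(h,\xi)=h^2\phi(h|\xi|)\frac{\xi}{|\xi|}.
\]
The equation is invariant under $h\mapsto\lambda^{-1}h(\lambda t,\lambda^2x)$, so we may normalise $H=1$ when convenient. The function $\phi$ is of class $C^1$, vanishes on $[0,1]$, and is smooth and strictly increasing on $(1,\infty)$.

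\begin{lemma}\label{lem:phi}
For $\tau=1+\eps>1$ the following holds.
\begin{itemize}
\item[(i)] $\frac{\eps^p}{(p+1)\tau}\le\phi(\tau)\le\frac{\eps^p}{p\tau}$, and $\phi(\tau)=\frac{\eps^p}{p}+O(\eps^{p+1})$ as $\eps\to0$.
\item[(ii)] $p-1\le\eps\phi'(\tau)/\phi(\tau)\le p$.
\item[(iii)] The function $\Theta(\tau)=\tau\phi'(\tau)/\phi(\tau)$ is decreasing.
\end{itemize}
\end{lemma}

\begin{proof}
With $b=(p+1)/p\in(1,2)$, integration gives
\[
\phi(\tau)=\frac{\eps^p(b+\eps)}{(p+1)(1+\eps)^2},\qquad \tau\phi'+2\phi=\eps^{p-1}.
\]
This implies (i). Statement (ii) follows from
\[
\frac{\eps\phi'}{\phi}=p+\frac{\eps}{b+\eps}-\frac{2\eps}{1+\eps}=p-1+\frac2{1+\eps}-\frac b{b+\eps}.
\]
Finally, $\Theta=\frac{(p+1)(1+\eps)^2}{\eps(b+\eps)}-2$, whose derivative has the sign of $(b-2)\eps-b<0$.
\end{proof}

In particular, $A(h,\cdot)$ is monotone and
\begin{equation}\label{eq:structure}
A(h,\xi)\cdot\xi\ge c\,h^{p+1}|\xi|^p-Ch,\qquad |A(h,\xi)|\le h^{p+1}|\xi|^{p-1},\qquad|\partial_hA(h,\xi)|\le h^p|\xi|^{p-1}.
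\end{equation}

\begin{definition}
A \textbf{local weak solution} of \eqref{eq:PDE} is a bounded function $h\ge0$ with
\[
h\in C\bigl([0,\infty);L_{1,\mathrm{loc}}(\R^d)\bigr),\qquad h^{2+1/p}\in L_{p,\mathrm{loc}}\bigl([0,\infty);W^1_{p,\mathrm{loc}}(\R^d)\bigr),\qquad h(0)=h_0,
\]
that satisfies $h_t=\Div A(h,\nabla h)$ in the sense of distributions. The flux is understood to be zero on $\{h=0\}$. We call $h$ a \textbf{weak solution} if, in addition, it has compact support in $[0,T]\times\R^d$ for every $T>0$.
\end{definition}

Weak solutions conserve their volume $\int h\,dx$, and arrested states are weak solutions.

We need the interior H\"older estimate for doubly degenerate equations of Porzio and Vespri \cite{PV} and Ivanov \cite{Iv}. For $l=0$ see also \cite[Chapter III]{DiB}.

\begin{theorem}\label{thm:holder}
Let $p\ge2$, $l\ge0$ and $K\ge1$. Let $f\in C([-1,0];L_2(B_1))$ satisfy $0\le f\le K$ and $f^{1+l/p}\in L_p((-1,0);W^1_p(B_1))$. Suppose that $f_t=\Div F$ weakly, where
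\[
F\cdot\nabla f\ge K^{-1}f^l|\nabla f|^p-K,\qquad|F|\le Kf^l|\nabla f|^{p-1}+Kf^{l/p}.
\]
Then $f$ is H\"older continuous on $[-\frac12,0]\times B_{1/2}$, with exponent and norm controlled in terms of $d,p,l,K$ only.
\end{theorem}

\section{Existence, Uniqueness and Comparison}\label{sec:ex}

\begin{theorem}[Well-posedness]\label{thm:wp}
For every compactly supported $h_0$ with $0\le h_0\le H$, problem \eqref{eq:PDE} has exactly one weak solution. It is continuous for $t>0$, satisfies $h\le H$, and is supported in a fixed ball for all times. Ordered initial values give ordered solutions.
\end{theorem}

\subsection{The regularised problem}
Let $H=1$ and $\operatorname{supp}h_0\subset B_{R_0}$. For $0<\eta\le\frac14$, let $h_0^\eta$ be the sum of $\eta$ and a mollification of $h_0$ with a radial kernel supported in $B_\eta$. For $0<\sigma<1$, let $\phi_\sigma$ be a one-sided mollification of $\phi$ with $\phi(\tau-\sigma)\le\phi_\sigma(\tau)\le\phi(\tau)$. Fix a smooth non-decreasing function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For $0\le h\le3$ and $s\ge0$ put
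\[
a_\sigma(h,s)=\bigl(1-\chi(\sigma s)\bigr)h^2\phi_\sigma(hs)+9\chi(\sigma s)\phi_\sigma(6/\sigma)+\sigma s,\qquad
A_\sigma(h,\xi)=a_\sigma(h,|\xi|)\frac\xi{|\xi|}.
\]
Then $\partial_sa_\sigma\ge\sigma$, the field $A_\sigma$ is smooth with bounded derivatives, and $a_\sigma(h,s)\to h^2\phi(hs)$ in $C^1_{\mathrm{loc}}$ as $\sigma\to0$. By \cite[Chapter V, \S8]{LSU}, the uniformly parabolic problem
\begin{equation}\label{eq:reg}
h_t=\Div A_\sigma(h,\nabla h),\qquad h(0)=h_0^\eta,
\end{equation}
has a unique smooth solution $h^{\sigma,\eta}$ whose derivatives are bounded on finite time intervals. It satisfies $\eta\le h^{\sigma,\eta}\le1+\eta$.

Fix $\eta$ and $T$, and let $\sigma$ be small. For $|\xi|\ge2/\sigma$ the field $A_\sigma$ does not depend on $h$. The maximum principle for the directional derivatives therefore gives $|\nabla h^{\sigma,\eta}|\le2/\sigma$. In this range,
\begin{equation}\label{eq:regstructure}
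A_\sigma(h,\xi)\cdot\xi\ge c_\eta|\xi|^p-C_\eta,\qquad|A_\sigma(h,\xi)|\le C\bigl(|\xi|^{p-1}+1\bigr).
\end{equation}
Next choose a smooth $1$-Lipschitz function $v$ with $(h_0^\eta)^2/2\le v\le1$ and $v=\eta^2/2$ outside $B_{R_0+3}$. The function $k=(2v+C_\eta\sigma t)^{1/2}$ satisfies $A_\sigma(k,\nabla k)=\sigma\nabla k$, so it is a supersolution on $[0,T]$ if $C_\eta$ is large. Hence
\begin{equation}\label{eq:outside}
\eta^2\le(h^{\sigma,\eta})^2\le\eta^2+C_\eta\sigma t,\qquad|x|\ge R_0+3,\quad t\le T .
\end{equation}

\begin{lemma}[Convergence of approximations]\label{lem:conv}
For fixed $\eta$ and along a sequence $\sigma\to0$, the functions $h^{\sigma,\eta}$ converge to a local weak solution $h^\eta\ge\eta$ with initial value $h_0^\eta$. Along a sequence $\eta\to0$, the functions $h^\eta$ converge to a weak solution $h\le1$ with initial value $h_0$, supported in $\bar B_{R_0+3}$. Both limits are uniform on $[t_1,t_2]\times\R^d$ for $0<t_1<t_2<\infty$, and in both the fluxes are bounded in $L_{p',\mathrm{loc}}([0,\infty)\times\R^d)$.
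\end{lemma}

The proof is given in the appendix. From now on, $\sigma$ and $\eta$ run through these sequences.

\subsection{Proof of Theorem \ref{thm:wp}}
Only uniqueness and comparison remain. We use the $L_1$-method of \cite{AL,Otto}. Let $h$ be any weak solution and let $k\ge\eta>0$ be a local weak solution. Put $S_\gamma(z)=\min\{z_+/\gamma,1\}$ and $\hat S_\gamma(z)=\int_0^zS_\gamma$. The function $S_\gamma(h-k)=S_\gamma(\max\{h,\eta\}-k)$ has compact support and lies in $L_p((0,T);W^1_p)$. It is thus an admissible test function, and the chain rule for the convex function $\hat S_\gamma$ applies. By monotonicity and \eqref{eq:structure},
\begin{align*}
\int\hat S_\gamma(h-k)\,dx\,\Big|_0^T
&=-\frac1\gamma\iint_{\{0<h-k<\gamma\}}\bigl(A(h,\nabla h)-A(k,\nabla k)\bigr)\cdot\nabla(h-k)\\
&\le C\iint_{\{0<h-k<\gamma\}}|\nabla k|^{p-1}|\nabla(h-k)| .
\end{align*}
The last integral tends to zero as $\gamma\to0$. Hence $\int(h-k)_+(T)\le\int(h-k)_+(0)$.

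Let now $k_0\ge h_0$ be bounded and compactly supported. We apply the inequality to the approximations $k^\eta$ of Lemma \ref{lem:conv} and let $\eta\to0$. This gives $h\le k$, where $k$ is the solution constructed from $k_0$. If $k_0=h_0$, the two solutions have the same volume and therefore coincide. \qed

\section{A Decay Inequality for the Excess}\label{sec:ineq}

In this section $h$ is a weak solution with $h\le1$. For $t>0$ we define the \textbf{excess}
\[
\Ecal(t)=\sup_{x,y\in\R^d}\bigl(u(t,x)-u(t,y)-|x-y|\bigr)\in[0,\tfrac12].
\]

\begin{proposition}\label{prop:decay}
There is $C_1=C_1(d,n)$ with the following property. If $t_0>0$ and $\Ecal(t_0)\le E$ for some $E\in(0,1]$, then
\[
\Ecal\bigl(t_0+C_1E^{-1/n}\bigr)\le\tfrac34E .
\]
\end{proposition}

We first trap the solution between two arrested states. Pairs with $|x-y|\ll E$ are then controlled by the H\"older estimate, and all other pairs by a two-point barrier.

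\begin{lemma}[Trapping]\label{lem:trap}
For $t_0>0$ let
\[
v^-(x)=\inf_y\bigl(u(t_0,y)+|x-y|\bigr),\qquad v^+(x)=\sup_y\bigl(u(t_0,y)-|x-y|\bigr).
\]
Then $v^-\le u(t)\le v^+\le v^-+\Ecal(t_0)$ for all $t\ge t_0$. In particular, $\Ecal$ is non-increasing.
\end{lemma}

\begin{proof}
The functions $v^\pm$ are non-negative, compactly supported and $1$-Lipschitz, and $v^-\le u(t_0)\le v^+$. By Theorem \ref{thm:wp} this ordering persists. The triangle inequality gives $v^+-v^-\le\Ecal(t_0)$. Consequently $u(t,x)-u(t,y)\le v^+(x)-v^-(y)\le|x-y|+\Ecal(t_0)$.
\end{proof}

\begin{lemma}[Nearby points]\label{lem:short}
There is $\theta=\theta(d,n)>0$ such that, if $\Ecal(t_0)\le E$ with $0<E\le1$, then
\[
|u(t,x)-u(t,y)|\le E/4\qquad\text{for } t\ge t_0+1\text{ and }|x-y|\le\theta E .
\]
\end{lemma}

\begin{proof}
Fix $(t,x)$ and put $\ell=h(t,x)$. By Lemma \ref{lem:trap}, $|h^2-\ell^2|\le4E$ on $[t_0,\infty)\times B_E(x)$.

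\noindent\textbf{The case $\ell\le4\sqrt E$.} The function $f(s,z)=E^{-1/2}h(t+\sqrt Es,x+Ez)$ solves the same equation on $[-1,0]\times B_1$, and $f^2\le20$. By \eqref{eq:structure}, Theorem \ref{thm:holder} applies with $l=p+1$.

\noindent\textbf{The case $\ell>4\sqrt E$.} Now $\frac34\le h^2/\ell^2\le\frac54$ and $E^2/\ell^3\le1$. The function
\[
f(s,z)=4+\frac\ell E\Bigl(h\bigl(t+E^2\ell^{-3}s,\,x+Ez\bigr)-\ell\Bigr)
\]
takes values in $[0,8]$ and solves $f_s=\Div A(h/\ell,\nabla f)$ on $[-1,0]\times B_1$. Theorem \ref{thm:holder} applies with $l=0$.

In both cases $|u(t,x+Ez)-u(t,x)|\le CE|z|^\beta$ for $|z|<\frac12$, with $C$ and $\beta>0$ depending only on $d$ and $n$.
\end{proof}

Let $j=j(u,\tau)$ be a $C^1$ function with $j\ge0$ and $j_\tau\ge0$. Let $\Lambda=\Lambda(u_1,u_2)$ be a $C^2$ function with $\partial_1\Lambda>0>\partial_2\Lambda$. We associate with them the following functions of $(u_1,u_2)$:
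\begin{equation}\label{eq:notation}
h_i=\sqrt{2u_i},\qquad\tau_i=\frac1{|\partial_i\Lambda|},\qquad j_i=j(u_i,\tau_i),\qquad\beta_i=\frac{h_ij_i}{\tau_i},\qquad i=1,2 .
\end{equation}

\begin{lemma}[Two-point inequality]\label{lem:two}
Let $U>0$ be a smooth solution of
\[
U_t=\sqrt{2U}\,\Div\Bigl(j(U,|\nabla U|)\frac{\nabla U}{|\nabla U|}\Bigr).
\]
Suppose that, at some time, $\Lambda(U(x),U(y))-|x-y|$ has a local maximum at $(x,y)$ with $x\ne y$. Then, at this point,
\[
\partial_t\Lambda(U(x),U(y))\le h_1\partial_1j_1-h_2\partial_2j_2+(d-1)\frac{(\sqrt{\beta_1}-\sqrt{\beta_2})^2}{|x-y|}.
\]
\end{lemma}

\begin{proof}
Let $\nu=(x-y)/|x-y|$. The first-order conditions are $\nabla U(x)=\tau_1\nu$ and $\nabla U(y)=\tau_2\nu$. Varying $x$ and $y$ separately in the direction $\nu$, we get
\[
U_{\nu\nu}(x)\le-\tau_1^3\,\partial_1^2\Lambda=\tau_1\partial_1\tau_1,\qquad U_{\nu\nu}(y)\ge\tau_2^3\,\partial_2^2\Lambda=\tau_2\partial_2\tau_2 .
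\]
For a unit vector $e\perp\nu$, the variation in the direction $(\sqrt{\beta_1}e,\sqrt{\beta_2}e)$ gives
\[
\frac{\beta_1}{\tau_1}U_{ee}(x)-\frac{\beta_2}{\tau_2}U_{ee}(y)\le\frac{(\sqrt{\beta_1}-\sqrt{\beta_2})^2}{|x-y|}.
\]
At the two points the equation reads
\[
\frac{U_t}{\tau_i}=h_i\Bigl(j_u+j_\tau\frac{U_{\nu\nu}}{\tau_i}\Bigr)+\frac{\beta_i}{\tau_i}\sum_eU_{ee},
\]
where $e$ runs through an orthonormal basis of $\nu^\perp$. Since $\partial_t\Lambda=U_t(x)/\tau_1-U_t(y)/\tau_2$, the claim follows.
\end{proof}

We now construct the barrier. For $\delta>0$ define $\tau_0(u)=1+\eps_0(u)>1$ and $T=T_\delta$ by
\begin{equation}\label{eq:T}
\phi(\tau_0(u))=\delta^p(2u)^{-3/4},\qquad T(u)=\int_0^u\frac{dz}{\tau_0(z)} .
\end{equation}
Thus $T^{-1}$ is a front profile that carries the flux $\delta^ph^{1/2}$. Since $\tau_0$ decreases, $T$ is convex. By Lemma \ref{lem:phi}(i) we have $(1-1/\tau)^p\le(p+1)\phi(\tau)$, and hence
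\begin{equation}\label{eq:Tbound}
1-\frac1{\tau_0(u)}\le\frac{2\delta}{\sqrt u},\qquad0\le u-T(u)\le4\delta,\qquad0<u\le1 .
\end{equation}

\begin{lemma}[Barrier]\label{lem:barrier}
Let $j(u,\tau)=2u\phi(\tau)$ and $K\ge0$. There are $\lambda\ge1$ and $\gamma>0$, depending only on $K$ and $n$, such that the following holds. For $0<E\le1$ and $\delta=\gamma E$, the function
\[
\Lambda(u_1,u_2)=T(u_1)-T(u_2)+\frac\delta\lambda\exp\Bigl(\lambda\frac{T(u_2)}{T(u_1)}\Bigr)
\]
satisfies, on the set $\mathcal D=\{0<u_2<u_1\le1,\ u_1-u_2\ge E/4\}$, the inequalities $\partial_1\Lambda>0>\partial_2\Lambda$ and
\begin{gather}
|\Lambda-(u_1-u_2)|\le E/16,\label{eq:close}\\
h_1\partial_1j_1-h_2\partial_2j_2+K\frac{(\sqrt{\beta_1}-\sqrt{\beta_2})^2}{u_1-u_2}\le-\frac{\delta^p}8 .\label{eq:super}
\end{gather}
\end{lemma}

\begin{proof}
We choose first $s_0\in(0,\frac12]$ small, then $\lambda$ large, and finally $\gamma=s_0e^{-\lambda}/100$. Write
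\[
w_i=T(u_i),\qquad r=\frac{w_2}{w_1},\qquad s=\frac{u_2}{u_1},\qquad q=\frac{\delta e^{\lambda r}}{w_1},\qquad V_i=h_i\phi(\tau_i).
\]
From \eqref{eq:Tbound} and the convexity of $T$ we obtain \eqref{eq:close} and
\begin{equation}\label{eq:elem}
w_1\ge\frac{u_1}2,\qquad\frac\delta{u_1}\le q\le\frac12,\qquad s-16\gamma\le r\le s,\qquad1-r\le2(1-s).
\end{equation}
Differentiating $\Lambda$, we find the stated signs and
\[
\tau_1=\frac{\tau_0(u_1)}{1-rq},\quad\tau_2=\frac{\tau_0(u_2)}{1-q},\qquad
\eps_1:=\tau_1-1=\frac{\eps_0(u_1)+rq}{1-rq},\quad\eps_2:=\tau_2-1=\frac{\eps_0(u_2)+q}{1-q}.
\]

\noindent\textbf{(i) The first two terms.} We have
\[
h_i\partial_ij_i=V_i\bigl(2+h_i^2\,\Theta(\tau_i)\,\partial_i\log\tau_i\bigr).
\]
Both $\tau_0(u_1)$ and $rq$ decrease in $u_1$, so $h_1\partial_1j_1\le2V_1$. By \eqref{eq:T},
\[
\partial_2\log\tau_2=-\frac{3}{2h_2^2\,\Theta(\tau_0(u_2))}+\frac{\lambda q}{w_1\tau_0(u_2)(1-q)} .
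\]
Lemma \ref{lem:phi}(ii) and (iii) give $\tau_0(u_2)/\eps_2\le\Theta(\tau_2)\le\Theta(\tau_0(u_2))$. As $h_2^2\ge2w_2$, it follows that
\[
h_2\partial_2j_2\ge V_2\Bigl(\frac12+\frac{2\lambda rq}{\eps_2}\Bigr).
\]
Moreover, $V_2\ge\delta^ph_2^{-1/2}\ge\delta^p/2$. So \eqref{eq:super} follows once we show
\begin{equation}\label{eq:goal}
2V_1+K\frac{(\sqrt{\beta_1}-\sqrt{\beta_2})^2}{u_1-u_2}\le V_2\Bigl(\frac14+\frac{2\lambda rq}{\eps_2}\Bigr).
\end{equation}

\noindent\textbf{(ii) Comparison of $V_1$ and $V_2$.} Since $\eps_1\le4\max\{\eps_0(u_1),rq\}$, Lemma \ref{lem:phi}(ii) yields
\[
V_1\le4^p\max\bigl\{\delta^ph_1^{-1/2},\,h_1r^{p-1}\phi(1+q)\bigr\}.
\]
We have $h_1=s^{-1/2}h_2$, $r^{p-1}\le s$ and $q\le\eps_2$. Therefore
\begin{equation}\label{eq:V}
V_1\le4^ps^{1/4}V_2 .
\end{equation}

\noindent\textbf{(iii) The case $s\le s_0$.} Here $u_1-u_2\ge u_1/2$, and always $\beta_i\le2u_iV_i$. The left-hand side of \eqref{eq:goal} is thus at most $(2+4K)V_1+4KsV_2$. By \eqref{eq:V} this is at most $V_2/4$ if $s_0=s_0(K,n)$ is small.

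\noindent\textbf{(iv) The case $s>s_0$.} By \eqref{eq:Tbound}, $1-1/\tau_0(u_2)\le2\delta/(s_0u_1)\le\frac12$. Hence $\eps_0(u_2)\le4q/s_0$ and $\eps_2\le10q/s_0$. Since $r\ge s_0/2$ by \eqref{eq:elem},
\begin{equation}\label{eq:gain}
\frac{2\lambda rq}{\eps_2}\ge\frac{\lambda s_0^2}{10}.
\end{equation}
Next, $\phi(1+s\eps_0(u_2))\le s^{3/4}\phi(\tau_0(u_2))=\phi(\tau_0(u_1))$, so $\eps_0(u_1)\ge s\eps_0(u_2)\ge r\eps_0(u_2)$. Also $1-q\ge r(1-rq)$, because $q\le\frac12$. Thus $r^2\eps_2\le\eps_1\le\eps_2$. By Lemma \ref{lem:phi}(ii), the derivative of $\log(\phi(\tau)/\tau)$ with respect to $\log(\tau-1)$ lies in $[0,p]$. As $\beta_i=h_i^3\phi(\tau_i)/\tau_i$, we get
\[
r^{2p}\le\beta_1/\beta_2\le s^{-3/2}.
\]
Together with \eqref{eq:elem} this gives
\[
\frac{(\sqrt{\beta_1}-\sqrt{\beta_2})^2}{u_1-u_2}\le C\,\frac{\beta_2(1-s)^2}{u_1(1-s)}\le2CV_2,
\]
where $C$ depends only on $s_0$ and $n$. In view of \eqref{eq:V} and \eqref{eq:gain}, inequality \eqref{eq:goal} holds if $\lambda=\lambda(K,n)$ is large.
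\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:decay}}]
Take $\theta$ from Lemma \ref{lem:short}, and take $\Lambda$ and $\delta=\gamma E$ from Lemma \ref{lem:barrier} with $K=(d-1)(1+2/\theta)$. Put
\[
t_1=t_0+1,\qquad t_2=t_1+12E\delta^{-p},\qquad\psi(t)=\tfrac54E-\tfrac1{16}\delta^p(t-t_1),
\]
so that $\psi(t_2)=E/2$. Let $U=(h^{\sigma,\eta})^2/2\le1$. Choosing first $\eta$ and then $\sigma$ small, we have $|U-u|\le E/16$ on $[t_1,t_2]\times\R^d$.

The function $U$ solves the equation of Lemma \ref{lem:two} with the flux $a_\sigma(\sqrt{2u},\tau/\sqrt{2u})$. As $\sigma\to0$, this flux converges to $2u\phi(\tau)$ in $C^1_{\mathrm{loc}}(\{u>0\})$. The set $\mathcal D\cap\{u_2\ge\eta^2/2\}$ is compact. For small $\sigma$, inequality \eqref{eq:super} therefore holds on this set for the regularised flux, with $-\delta^p/10$ on the right-hand side.

Consider
\[
Z(t,x,y)=\Lambda\bigl(U(t,x),U(t,y)\bigr)-|x-y|-\psi(t)
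\]
on the compact set where $t_1\le t\le t_2$, $U(t,x)-U(t,y)\ge E/4$ and $|x-y|\le2$. Lemma \ref{lem:trap} gives
\begin{equation}\label{eq:Uexcess}
U(t,x)-U(t,y)\le|x-y|+\tfrac98E .
\end{equation}
By \eqref{eq:close}, this implies $Z<0$ at $t=t_1$.

Suppose there is a first time $t$ at which the maximum of $Z$ is non-negative, and let it be attained at $(x,y)$. Then
\[
U(t,x)-U(t,y)\ge|x-y|+\tfrac7{16}E .
\]
So both spatial constraints are strict at this point, and $\partial_tZ\ge0$. Moreover, $u(t,x)-u(t,y)>E/4$, which forces $|x-y|>\theta E$ by Lemma \ref{lem:short}. Now \eqref{eq:Uexcess} gives $U(t,x)-U(t,y)\le(1+2/\theta)|x-y|$. By Lemma \ref{lem:two} and the choice of $K$,
\[
\partial_tZ\le-\frac{\delta^p}{10}+\frac{\delta^p}{16}<0,
\]
a contradiction.

Hence $Z<0$ at $t_2$, and $U(t_2,x)-U(t_2,y)-|x-y|\le\frac9{16}E$. For pairs outside the compact set this bound is trivial. Thus $\Ecal(t_2)\le\frac{11}{16}E$. Since $t_2-t_0\le(1+12\gamma^{-p})E^{-1/n}$ and $\Ecal$ is non-increasing, the proof is complete.
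\end{proof}

\section{General Data -- Convergence to an Arrested State at Rate $t^{-n}$}\label{sec:rate}

\begin{theorem}[Universal rate]\label{thm:rate}
Let $h\not\equiv0$ be a weak solution with $h_0\le H$. Then $h$ converges uniformly to an arrested state $h_\infty$, the sets $\Omega(t)$ increase to $\{h_\infty>0\}$, and
\[
\|h^2(t)-h_\infty^2\|_{L_\infty(\R^d)}+d_{\mathcal H}\bigl(\Omega(t),\{h_\infty>0\}\bigr)\le C(d,n)H^{2+n}t^{-n},\qquad t>0.
\]
\end{theorem}

\begin{proof}
By scaling we may assume $H=1$. Put $E_i=(3/4)^i$, $t_0=1$ and $t_{i+1}=t_i+C_1E_i^{-1/n}$. Proposition \ref{prop:decay} gives $\Ecal(t_i)\le E_i$, and summing the geometric series gives $t_i\le CE_i^{-1/n}$. Since $\Ecal$ is non-increasing and bounded by $\frac12$,
\[
\Ecal(t)\le Ct^{-n},\qquad t>0 .
\]
Let $v^\pm$ be the functions of Lemma \ref{lem:trap} at time $t$. That lemma shows that $u$ converges uniformly to a $1$-Lipschitz function $u_\infty=h_\infty^2/2$, with
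\[
v^-\le u_\infty\le v^+,\qquad|u(t)-u_\infty|\le\Ecal(t).
\]
As $v^->0$ on $\Omega(t)$, the wetted regions increase to $\{u_\infty>0\}$.

Finally, let $u_\infty(x)>0$ and $x\notin\Omega(t)$. Since $v^+(x)>0$, there is $y$ with $u(t,y)>|x-y|$. The segment from $y$ to $x$ contains a point $z\in\partial\Omega(t)$, and $u(t,y)\le|y-z|+\Ecal(t)$. Hence $|x-z|=|x-y|-|y-z|<\Ecal(t)$.
\end{proof}

\section{Planar and Axisymmetric Slumps -- Optimality and the Exact Front Law}\label{sec:radial}

Let $h=h(t,r)$ be a radial weak solution, $h\not\equiv0$. Its front $X(t)$ is non-decreasing, and we write $X=X_\infty$ for the limit. We use comparison of volumes and Aleksandrov reflection, both familiar from the porous medium equation \cite{Va}. Put
\[
m(t,r)=\int_0^rh(t,\rho)\rho^{d-1}\,d\rho,\qquad m_\infty(r)=\lim_{t\to\infty}m(t,r),\qquad M=m(t,\infty).
\]
Then $m_t=r^{d-1}A(h,h_r)$, where $A$ is now the scalar flux. Given $0\le Y<X$, we define on $(Y,X)$
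\begin{gather*}
k(r)=\sqrt{2(X-r)},\qquad s(r)=\int_Y^r\frac{\rho^{d-1}}{k(\rho)}\,d\rho,\qquad S=s(X),\qquad\omega=\min\{s,S-s\},\\
D\mu=kr^{1-d}\mu'=\frac{d\mu}{ds},\qquad L\mu=-(D\mu)',\qquad g=\Bigl(\frac{n+1}{r^{d-1}k^2}\Bigr)^{1/p}.
\end{gather*}

\begin{lemma}[Asymptotic profile]\label{lem:ODE}
The problem
\[
L\mu=g\,\mu^{1/p}\quad\text{in }(Y,X),\qquad\mu(Y)=\mu(X)=0,
\]
has exactly one solution $\mu_*$ that lies between two positive multiples of $\omega$. The function $D\mu_*$ is strictly decreasing and continuous on $[Y,X]$, and $\kappa=\kappa(Y,X):=-D\mu_*(X)$ is positive.
\end{lemma}

\begin{proof}
The Green function of $L$ is $G(r,\rho)=s(r\wedge\rho)(S-s(r\vee\rho))/S$. It satisfies $\omega(r)\omega(\rho)/S\le G(r,\rho)\le\omega(r)$. The function $g\omega^{1/p}$ is bounded near $Y$ and is $O(k^{-1/p})$ near $X$, so it is integrable. Hence $\mu\mapsto\int G(\cdot,\rho)g\mu^{1/p}\,d\rho$ preserves the continuous functions comparable to $\omega$. This map is monotone and homogeneous of degree $1/p$. It is therefore a contraction in Thompson's complete metric $\sup|\log(\mu/\tilde\mu)|$, cf.\ \cite{Th}. The remaining claims follow because $L\mu_*$ is positive and integrable.
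\end{proof}

\begin{theorem}[Front asymptotics]\label{thm:front}\leavevmode
\begin{itemize}
\item[(i)] If $X>X(0)$ and $Y=X(0)$, then $\liminf_{t\to\infty}t^n(X-X(t))\ge\kappa(Y,X)$.
\item[(ii)] If $h_0=H\mathbf 1_{B_R}$, then $h_\infty=\min\{H,\sqrt{2(X-r)_+}\}$. With $Y=(X-H^2/2)_+$ we have, as $t\to\infty$,
\[
t^n\bigl(m(t,\cdot)-m_\infty\bigr)\to\mu_*\quad\text{uniformly on }[Y,X],\qquad t^n\bigl(X-X(t)\bigr)\to\kappa(Y,X).
\]
\end{itemize}
\end{theorem}

Since $X(t)$ is non-decreasing, this contains statements (ii) and (iii) of the main theorem.

\subsection{Comparison of volumes and barriers}

\begin{lemma}\label{lem:mass}
Let $Q=[t_1,t_2]\times[r_1,r_2]\subset[0,\infty)^2$. Let $\bar m\in C^1(Q)$ with $\bar m_r=r^{d-1}\bar h$, where $\bar h\ge0$ is continuous, and is Lipschitz in $r$ on $\{\bar h\ge\eta\}$ for each $\eta>0$. Suppose that
\[
\bar m_t\ge r^{d-1}A(\bar h,\bar h_r)\qquad\text{for every $t$ and almost every $r$ with }\bar h>0 .
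\]
If $m\le\bar m$ on the parabolic boundary of $Q$, then $m\le\bar m$ in $Q$. The same holds with these three inequalities reversed.
\end{lemma}

\begin{proof}
The functions $h^{\sigma,\eta}$ are radial. Their volume functions $m^{\sigma,\eta}$ are uniformly Lipschitz in $r$, and the flux bounds of Lemma \ref{lem:conv} give equicontinuity in $t$. So $m^{\sigma,\eta}\to m$ uniformly on $Q$ as first $\sigma\to0$ and then $\eta\to0$.

Fix $\eta$ and $\gamma>0$. Suppose that $m^{\sigma,\eta}-\bar m-\gamma t$ attains its maximum at a point $(t,r)$ off the parabolic boundary. There $\bar h=h^{\sigma,\eta}\ge\eta$. Moreover, there are points $r_i\to r$ at which the differential inequality holds and $\bar h_r(t,r_i)\to\zeta\ge h_r^{\sigma,\eta}(t,r)$. Otherwise $h^{\sigma,\eta}-\bar h$ would be strictly increasing near $r$. Hence
\[
\bar m_t+\gamma\le m_t^{\sigma,\eta}\le r^{d-1}A_\sigma(\bar h,\zeta)\le\bar m_t+r^{d-1}|A_\sigma-A|(\bar h,\zeta).
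\]
Since $\zeta$ is bounded independently of $\sigma$, this is impossible for small $\sigma$. Letting $\sigma$, $\eta$ and $\gamma$ tend to zero proves the claim. The reversed statement is proved in the same way.
\end{proof}

Volume functions of radial arrested states can be used in both directions. We shall need the family
\[
m_\xi(r)=M-\int_r^\infty\sqrt{2(X-\xi-\rho)_+}\,\rho^{d-1}\,d\rho,\qquad\xi\in\R,
\]
which is non-decreasing in $\xi$. If $h_\infty=k$ on $[Y,X]$, then for fixed $r\in(Y,X)$
\begin{equation}\label{eq:shift}
m_\xi(r)=m_\infty(r)+\xi\bigl(S-s(r)\bigr)+o(\xi),\qquad\xi\searrow0 .
\end{equation}

\begin{lemma}\label{lem:sep}
Assume that $h_\infty=k$ on $[Y,X]$. For small $\gamma>0$ put
\[
\mu^+=\mu_*+\gamma\sqrt{\mu_*},\qquad\mu^-=(1-\gamma)\bigl(\sqrt{\mu_*}-\gamma\bigr)^2,\qquad I_\gamma=\{\mu_*\ge\gamma^2\}.
\]
Let $I\subset(Y,X)$ be a compact interval and let $t_*\in\R$. If $t-t_*$ exceeds a constant independent of $t_*$, then $m_\infty+(t-t_*)^{-n}\mu^+$ is a supersolution on $I$, and $m_\infty+(t-t_*)^{-n}\mu^-$ is a subsolution on $I_\gamma$, in the sense of Lemma \ref{lem:mass}.
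\end{lemma}

\begin{proof}
Let $\delta=(t-t_*)^{-n}$, so that $\delta'=-n\delta^p$. For $\bar m=m_\infty+\delta\mu$ we have $\bar h=k+\delta D\mu/k$ and $-\bar h\bar h_r=1+\delta L\mu+O(\delta^2)$, uniformly on compact subintervals. By Lemma \ref{lem:phi}(i),
\begin{equation}\label{eq:expand}
\bar m_t-r^{d-1}A(\bar h,\bar h_r)=n\delta^p\Bigl[\bigl((L\mu)_+/g\bigr)^p-\mu+O(\delta)\Bigr].
\end{equation}
We use the identity $LF(\mu_*)=F'g\mu_*^{1/p}-F''\mu_*'D\mu_*$ and write $z=\gamma/\sqrt{\mu_*}$. For $\mu^+$ we get
\[
(L\mu^+/g)^p\ge(1+z/2)^p\mu_*>(1+z)\mu_*=\mu^+,
\]
which proves the first claim. In the interior of $I_\gamma$ we have $z<1$ and
\[
\bigl((L\mu^-)_+/g\bigr)^p\le(1-\gamma)^p(1-z)^p\mu_*<(1-\gamma)(1-z)^2\mu_*=\mu^- .
\]
At the end points of $I_\gamma$ we have $F'=0$, $F''>0$ and $\mu_*'\ne0$, so $L\mu^-<0$. Near these points the flux therefore vanishes for small $\delta$, while $\bar m_t\le0$. On the rest of $I_\gamma$ we use \eqref{eq:expand}.
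\end{proof}

\subsection{Proof of Theorem \ref{thm:front}}
\leavevmode

\noindent\textbf{Step 1. The final state.} We show that in both situations $X(0)<X$ and
\begin{equation}\label{eq:hyp}
h_\infty=k\ \text{ on }[Y,X],\qquad m(t,\cdot)\ge m_\infty\ \text{ on }[Y,X]\text{ for all }t,\qquad m(0,\cdot)>m_\infty\ \text{ on }(Y,X).
\end{equation}

In situation (i), we have $h_0^\eta=\eta=\min h_0^\eta$ on every half-space that misses $B_{Y+\eta}$. On such a half-space, the maximum principle shows that $h^{\sigma,\eta}$ lies below its reflection. Hence $h_r^{\sigma,\eta}\le0$ and $m_t^{\sigma,\eta}\le0$ for $r\ge Y+\eta$. It follows that $m\ge m_\infty$ for $r\ge Y$.

Choose $\xi$ with $m_\xi(Y)=m_\infty(Y)<M$. Since $m(0,r)=M$ for $r\ge Y$, Lemma \ref{lem:mass} gives $m\ge m_\xi$ there, and so $m_\infty\ge m_\xi$. On the other hand, $u_\infty-(X-\xi-r)_+$ is non-decreasing for $r\le X-\xi$ and non-negative afterwards. Thus $m_\infty-m_\xi$ is first non-increasing and then non-decreasing. It vanishes at $Y$ and for large $r$, so it is non-positive. Therefore $m_\infty=m_\xi$ on $[Y,\infty)$ and $\xi=0$, which proves \eqref{eq:hyp}.

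In situation (ii), let $h_*=\min\{H,\sqrt{2(X_*-r)_+}\}$ have the same volume as $h_0$, and let $m_*$ be its volume function. Then $Y_*:=(X_*-H^2/2)_+<R<X_*$. Moreover $m(0,\cdot)\ge m_*$, strictly on $(Y_*,X_*)$. Lemma \ref{lem:mass} gives $m\ge m_*$. Since $h_\infty\le H$ and $u_\infty$ is $1$-Lipschitz, $h_\infty-h_*$ changes sign at most once, from negative to positive. Hence $m_\infty\le m_*$. So $h_\infty=h_*$, and \eqref{eq:hyp} follows.

\medskip
\noindent\textbf{Step 2. Lower bounds.} By \eqref{eq:hyp} and Lemmas \ref{lem:mass} and \ref{lem:sep}, for each small $\gamma$ there is $t_\gamma>0$ with
\begin{equation}\label{eq:lower}
m(t,r)\ge m_\infty(r)+(t+t_\gamma)^{-n}\mu^-(r),\qquad t\ge0,\quad r\in I_\gamma .
\end{equation}
In particular, $\liminf_{t\to\infty}t^n(m-m_\infty)\ge\mu_*$ on $(Y,X)$.

Fix $r_0\in(\max\{Y,X(0)\},X)$ and $0<\kappa'<\mu_*(r_0)/(S-s(r_0))$. Take $\gamma$ so small that $r_0\in I_\gamma$ and $\kappa'(S-s(r_0))<\mu^-(r_0)$. Let $t$ be large and put $\xi=\kappa't^{-n}$. By \eqref{eq:shift} and \eqref{eq:lower}, we have $m(t',r_0)\ge m_\xi(r_0)$ for $0\le t'\le t$. On the rest of the parabolic boundary of $[0,t]\times[r_0,X]$ we have $m=M$. Lemma \ref{lem:mass} yields $m(t,X-\xi)=M$, that is, $X-X(t)\ge\kappa't^{-n}$. Letting $r_0\to X$, we obtain
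\[
\liminf_{t\to\infty}t^n\bigl(X-X(t)\bigr)\ge\kappa .
\]
This proves (i). From now on we are in situation (ii).

\medskip
\noindent\textbf{Step 3. Upper bound for the volume.} The function $m-m_\infty$ vanishes at $X$. It also vanishes at $Y$, by \eqref{eq:hyp} and $h\le H$. Theorem \ref{thm:rate} gives
\begin{equation}\label{eq:lip}
|D(m-m_\infty)|=k|h-k|\le|h^2-k^2|\le Ct^{-n}\qquad\text{on }(Y,X).
\end{equation}
Thus $m-m_\infty\le Ct^{-n}\omega$. Since $\mu^+/\omega\to\infty$ at $Y$ and $X$, we have $\mu^+\ge C\omega$ at the end points of every sufficiently large compact interval $I\subset(Y,X)$.

Fix a value of $t_1-t_*>0$ so large that Lemma \ref{lem:sep} applies for $t\ge t_1$. Then take $t_1$ so large that $t_*>0$ and $Ct_1^{-n}\omega\le(t_1-t_*)^{-n}\mu^+$ on $I$. Lemma \ref{lem:mass} gives $m\le m_\infty+(t-t_*)^{-n}\mu^+$ on $[t_1,\infty)\times I$. As $\gamma$ and $I$ are arbitrary, Step 2 shows that $t^n(m-m_\infty)\to\mu_*$ pointwise. By \eqref{eq:lip} the convergence is uniform.

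\medskip
\noindent\textbf{Step 4. Upper bound for $X-X(t)$.} Let $0<\gamma<1$. By Theorem \ref{thm:rate} there is $C_2\ge2^n(\kappa+1)$ with $|u(t/2)-u_\infty|\le C_2t^{-n}$ for all $t>0$. Choose $r_0\in(Y,X)$ so close to $X$ that $X-r_0\le\frac12$ and
\begin{equation}\label{eq:r0}
2C_2X^{d-1}k(r_0)^{1/2}\le\gamma^pr_0^{d-1}.
\end{equation}
For large $t$, let $\xi$ be the affine function on $[t/2,t]$ with $\xi(t/2)=C_2t^{-n}$ and $\xi(t)=(\kappa+\gamma)t^{-n}$. By convexity, $\xi(t')\ge(\kappa+\gamma)(t')^{-n}$. Since $\mu_*$ is concave as a function of $s$, we have $\mu_*(r_0)\le\kappa(S-s(r_0))$. Step 3, \eqref{eq:shift} and the choice of $C_2$ now give
\[
m(t',r)\le m_{\xi(t')}(r)\qquad\text{on the parabolic boundary of }Q=[t/2,t]\times[r_0,X].
\]

Take $T=T_\delta$ from \eqref{eq:T} with $\delta=\gamma t^{-n}$, and put
\[
\bar X(t')=X-\xi(t')-4\delta,\qquad\tfrac12\bar h^2=T^{-1}\bigl((\bar X(t')-r)_+\bigr),\qquad\bar m=M-\int_r^\infty\bar h\,\rho^{d-1}\,d\rho .
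\]
By \eqref{eq:Tbound}, $\frac12\bar h^2\le(X-\xi(t')-r)_+$ in $Q$. Hence $\bar m\ge m_{\xi(t')}$ and $\bar h\le k(r_0)$. We have $0\le\bar X'\le2C_2t^{-n-1}$ and $\delta^p=\gamma^pt^{-n-1}$. So \eqref{eq:r0} and \eqref{eq:T} give, where $\bar h>0$,
\[
\partial_{t'}\bar m\ge-\bar X'X^{d-1}\bar h\ge-r^{d-1}\delta^p\bar h^{1/2}=r^{d-1}A(\bar h,\bar h_r).
\]
Lemma \ref{lem:mass} yields $m(t,r)\le\bar m(t,r)<M$ for $r_0\le r<\bar X(t)$. Therefore
\[
X-X(t)\le X-\bar X(t)=(\kappa+5\gamma)t^{-n}.
\]
Since $\gamma$ is arbitrary, the proof is complete. \qed

\begin{remark}
For $d=1$, statement (ii) of the main theorem holds for each of the two outer fronts without any symmetry assumption. Translate $h_0$ far from the origin and add its mirror image. The supports of the two corresponding solutions never meet, so their sum is an even weak solution.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem:conv}}

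We treat both limits at once. Denote the sequence by $h_i$, its flux by $J_i=A_i(h_i,\nabla h_i)$, and the limit by $h$. In the second limit $A_i=A$. In both, $A_i\to A$ locally uniformly and the initial values converge in $L_{1,\mathrm{loc}}$.

\noindent\textbf{(i) Compactness.} Theorem \ref{thm:holder} applies uniformly in $i$. In the first limit we take $l=0$ and use \eqref{eq:regstructure}. In the second we take $l=p+1$ and use \eqref{eq:structure}. Together with \eqref{eq:outside}, this gives a subsequence that converges uniformly on each set $[t_1,t_2]\times\R^d$ with $t_1>0$, and it gives the statement on the support.

Test the equation with $h_i\zeta^p$, where $\zeta$ is a spatial cut-off, and use Young's inequality. This bounds $h_i^{p+1}|\nabla h_i|^p$ in $L_{1,\mathrm{loc}}$ and hence $J_i$ in $L_{p',\mathrm{loc}}$, up to $t=0$. We may assume $J_i\rightharpoonup J$. Then $h^{2+1/p}$ has the required regularity, $h_t=\Div J$, and $h$ attains its initial value weakly.

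Since $J_i\cdot\nabla h_i\ge0$, testing with $h_i\zeta$ gives $\int\zeta h_i^2(t)\le\int\zeta h_i^2(0)+Ct^{1/p}$ for $t\le1$. This inequality passes to the limit, so the initial value is attained strongly.

\noindent\textbf{(ii) The flux on $\{h=0\}$.} This set occurs only in the second limit. By \eqref{eq:structure}, on bounded sets,
\[
\iint_{\{h_i<\vartheta\}}|J_i|^{p'}\le\vartheta^{(p+1)(p'-1)}\iint h_i^{p+1}|\nabla h_i|^p\le C\vartheta^{(p+1)(p'-1)}
\]
for every $\vartheta>0$. Hence $J=0$ almost everywhere on $\{h=0\}$.

\noindent\textbf{(iii) The flux on $\{h>0\}$.} We use Minty's argument. Let $\zeta\ge0$ be smooth with compact support in the open set $\{t>0,\ h>0\}$. On this support $\nabla h_i\rightharpoonup\nabla h$ in $L_p$. Testing the equations with $\zeta h_i$ and $\zeta h$, we find
\[
\iint\zeta J_i\cdot\nabla h_i=\iint\bigl(\tfrac12h_i^2\zeta_t-h_iJ_i\cdot\nabla\zeta\bigr)\longrightarrow\iint\bigl(\tfrac12h^2\zeta_t-hJ\cdot\nabla\zeta\bigr)=\iint\zeta J\cdot\nabla h .
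\]
The monotonicity of $A_i$ therefore gives
\[
\iint\zeta\bigl(J-A(h,\xi)\bigr)\cdot(\nabla h-\xi)\ge0
\]
for all bounded vector fields $\xi$, and by density for all $\xi\in L_p$. Taking $\xi=\nabla h\pm\lambda\tilde\xi$ and letting $\lambda\searrow0$, we obtain $J=A(h,\nabla h)$. \qed

\end{document}
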